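\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cy}{\operatorname{cy}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tx}{\tilde x}
\newcommand{\fS}{\mathfrak{S}}

\title{\bf Counting partitions of given type\\ when the genus grows with the size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zuber computed the generating functions of set partitions of all types in genus 1 and 2.
We obtain a formula for all genera at once. It holds in a fixed neighbourhood of the critical point,
with relative error $O(1/g)$, and involves two functions that do not depend on the genus $g$.
The main one is given by a nonlinear convolution equation.
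We deduce the number of partitions of an $n$-set with any prescribed bounded part sizes,
up to a factor $1+o(1)$, uniformly for $1\le g\le\theta_0n$.
For $g=o(n^{1/2})$ the result is a closed formula. It shows that the fixed-genus asymptotics
remain valid for $g=o(n^{1/3})$, and in general no further.
\end{abstract}

\section{Introduction}

\subsection{Partitions of given type and genus}
A partition $\alpha$ of $\{1,\dots,n\}$ with $\alpha_\ell$ parts of size $\ell$ has {\it type}
$[\alpha]=[1^{\alpha_1},2^{\alpha_2},\dots]$. Let $\tau$ be the permutation whose cycles are the parts,
each read in increasing order, and let $\sigma=(1,2,\dots,n)$. The {\it genus} of $\alpha$ is given by
\[ 2g=n+1-\cy(\tau)-\cy(\sigma\tau^{-1}), \]
where $\cy$ counts cycles. As in \cite{Z}, we write $C^{(g)}_{n,[\alpha]}$ for the number of partitions of type $[\alpha]$
and genus $g$, and we use the generating functions (GF)
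\[ W(x)=\sum_{\ell\ge1}\kappa_\ell x^\ell,\qquad
Z^{(g)}(x)=\delta_{g0}+\sum_{n\ge1}x^n\sum_{[\alpha]\vdash n}C^{(g)}_{n,[\alpha]}\prod_\ell\kappa_\ell^{\alpha_\ell}. \]
In genus 0, the series $\tx=xZ^{(0)}(x)$ solves $\tx=x(1+W(\tx))$, and Kreweras \cite{Kr} found
\begin{equation}\label{krew}
C^{(0)}_{n,[\alpha]}=\frac{n!}{(n+1-\sum\alpha_\ell)!\,\prod\alpha_\ell!}.
\end{equation}

Cori and Hetyei \cite{CH} reduced the partitions of each genus to finitely many primitive ones.
Zuber \cite[Theorems 1 and 2]{Z} dressed these to obtain $Z^{(1)}$ and $Z^{(2)}$.
He also proposed that $Z^{(g)}$ always has critical exponent $\frac12-3g$, and asked whether
topological recursion applies. Further data and conjectures are in \cite{CZ}.
If the cycles of $\tau$ are not required to increase, closed formulae exist in every genus \cite{GS,Hock,KK}.
For partitions into doublets that requirement is void, and asymptotics with growing genus are known \cite{ACCR,EFLW}.
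We know of no published analogue for prescribed parts of larger size.

\subsection{Letting the genus grow}
The number of primitive diagrams grows faster than exponentially with $g$, so a sum over them says little when $g$ is large.
Our aim is to evaluate such a sum uniformly in $g$.
Theorem~\ref{T1} does this for the GF, and Theorem~\ref{T2} for the numbers $C^{(g)}_{n,[\alpha]}$.
With $N_d=\sum_\ell\binom{\ell-1}{d-1}\alpha_\ell$, the latter reads
\[
C^{(g)}_{n,[\alpha]}\sim\frac{C^{(0)}_{n,[\alpha]}}{g!}\left(\frac{N_2^4}{12(N_2+N_3)}\right)^g\e^{g\Phi+\Psi},
\qquad 1\le g\le\theta_0n ,
\]
for part sizes between 2 and any fixed bound $\Lambda$.
Here $\Phi$ and $\Psi$ are analytic functions of $\sqrt{g/n}$ and of the ratios $\alpha_\ell/n$, and they vanish at $g/n=0$.
Excluding singletons loses nothing, since $C^{(g)}_{n,[1^r,\alpha']}=\binom nrC^{(g)}_{n-r,[\alpha']}$.
The constant $\theta_0=\theta_0(\Lambda)>0$ is not computed, and we do not reach the maximal genus.

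In sect.~\ref{s2} we write $Z^{(g)}$ as a finite sum over schemes, in the spirit of \cite{CMS,CH,Z}.
Chapuy's trisection identity \cite{Ch} then removes the ordering constraint from the trivalent vertices.
Sect.~\ref{s3} treats the other vertices, whose number may be proportional to $g$. It borrows three ideas:
\begin{itemize}
\item Gamburd's use of characters for random trivalent maps \cite{Gam};
\item the one-eigenvalue instanton of matrix models (see \cite{MSW}), taken in the limit of matrices of size zero (see \cite{BH});
\item interpolation in the large parameter, as in the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}.
\end{itemize}
Sect.~\ref{s4} extracts the coefficients.

The letters $C,c$ denote positive constants that may change from line to line.
They are absolute in sects.~\ref{inteq}--\ref{unif} and depend only on $\Lambda$ in the proof of Theorem~\ref{T2}.
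The sign $\simeq$ denotes an asymptotic expansion to all orders.

\section{Partitions and one-face maps}\label{s2}
From now on $g\ge1$ and $k=2g-1$.

\subsection{Glossary}
A {\it map} is a finite set of half-edges with a permutation $\gamma$, whose cycles are the vertices, and a fixed-point-free
involution $\iota$, whose cycles are the edges. Its faces are the cycles of $\iota\gamma$.
Maps are always counted with the weight $1/|\mathrm{Aut}|$.
A one-face map of genus $g$ with $e$ edges has $e-k$ vertices.

In a one-face map, put the half-edges $1,\dots,2e$ on a circle in the order of the face.
The {\it winding number} $j(v)$ of a vertex $v$ is the number of turns made by following its cycle, always moving forward.
If $v$ has degree $d(v)\ge2$, then $1\le j(v)\le d(v)-1$. The trisection identity of \cite{Ch} is
\begin{equation}\label{tri} \sum_v j(v)=e+1 .\end{equation}
Indeed the left side counts the $i$ with $\gamma(i)\le i$. Since $\gamma(i)=\iota(i+1)$, there is one such $i<2e$ for each edge, and there is $i=2e$.

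A {\it scheme} is a one-face map with all degrees at least 3. A trivalent scheme has $2k$ vertices and $3k$ edges.
The total weight of the trivalent schemes is \cite{WL}
\begin{equation}\label{Tg} T_g=\frac{(6g-4)!}{12^g\,g!\,(3g-2)!}=\frac{2^{3g-2}(6g-5)!!}{12^g\,g!}. \end{equation}
A scheme with each vertex expanded into a trivalent plane tree is the same as a trivalent scheme with a chosen subforest. Hence
\begin{equation}\label{crude} \text{the total weight of all schemes of genus $g$ is at most }8^kT_g. \end{equation}

A {\it map with legs} has a non-empty set $S$ of labelled vertices of degree one, and need not be connected.
A face is {\it closed} if it meets no leg. The {\it boundary permutation} $\rho$ is the first-return map of $\iota\gamma$ to $S$.

Suppose we cut some vertices of a map into legs, and let $\tau$ be the permutation of $S$ that described these vertices.
The first-return map to $S$ of the original face permutation is $\rho\tau$. This gives the

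\smallskip\noindent{\bf Cutting rule.} {\sl The map has one face if and only if the cut map has no closed face and $\rho\tau$ is a single cycle.
The winding numbers of the cut vertices are then read off from that cycle.}

\subsection{Reducing the diagrams}
A partition is a rooted bicoloured one-face map with $n$ edges. Its black vertices are the cycles of $\tau$, and its white vertices
are those of $\sigma\tau^{-1}$. The ordering constraint says that every black vertex has winding number 1. Put
\[ X_d=\sum_\ell\binom{\ell-1}{d-1}\kappa_\ell\tx^\ell,\qquad z=1+W(\tx),\qquad s=1-X_2,\qquad a=1+X_3 . \]
With $\partial=\tx\,d/d\tx$ we have
\begin{equation}\label{der}
\partial\log x=s/z,\qquad \partial z=z-s,\qquad \partial s=-2(a-s),\qquad \partial a=3(X_3+X_4).
\end{equation}

Delete vertices of degree one until none is left. The deleted trees satisfy the constraint automatically,
and the remaining winding numbers do not change.
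The GF of planted trees with a white or black top vertex satisfy $y_\circ=x/(1-y_\bullet)$ and $y_\bullet=xW(y_\circ)/y_\circ$, so $y_\circ=\tx$.
A remaining edge, with the trees in the next white corner, thus weighs $\tx$.
A remaining black vertex of degree $d$, with its edges and trees, weighs $X_d$. Therefore
\begin{equation}\label{core}
\int_0^xZ^{(g)}(x')\frac{dx'}{x'}=\sum_L\frac1{L!}\sum_{(\tau,\rho)}\ \prod_{v\text{ cycle of }\tau}X_{d(v)} .
\end{equation}
Here $\tau,\rho\in\fS_L$ have no fixed point, $\rho\tau$ is a single cycle, each cycle of $\tau$ winds once around it, and $L-\cy(\tau)-\cy(\rho)=k$.

The next lemma eliminates the white vertices.

\begin{lemma}\label{L1}
Fix $\rho\in\fS_L$ and an integer $i$. Consider the maps with $L$ legs, boundary permutation $\rho$ and no closed face,
whose other (inner) vertices have degree at least 3, and which have $i$ more edges than inner vertices.
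The sum over these maps of $\prod_{v\ \rm inner}(-1)^{d(v)-1}$ is $1$ if $\rho$ has no fixed point and $i=L-\cy(\rho)$. Otherwise it is $0$.
\end{lemma}
\begin{proof}
Let $G>-1$ be an $r\times r$ Hermitian matrix with density proportional to
\[ \det(1+G)^N\e^{-N\tr G}=\exp N\Big(-\tfrac12\tr G^2+\sum_{d\ge3}\tfrac{(-1)^{d-1}}d\tr G^d\Big), \]
the series being the Taylor expansion at the maximum. The matrix $N(1+G)$ is complex Wishart with $N+r$ degrees of freedom.
So $\E(1+G)^{\otimes L}=N^{-L}\sum_\rho(N+r)^{\cy(\rho)}\rho$, and
\[ \E\,G^{\otimes L}=N^{-L}\sum_\rho r^{\mathrm{fix}(\rho)}(N+r)^{\cy(\rho)-\mathrm{fix}(\rho)}\rho . \]
As $N\to\infty$, Laplace's method and Wick's theorem expand the left side over maps with a leg in each component.
Such a map contributes $N^{-i}r^{\#\rm closed}\prod(-1)^{d(v)-1}\rho$.
For $r\ge L$ the operators $\rho$ are linearly independent. The coefficients of $N^{-i}\rho$ therefore agree as polynomials in $r$, and we set $r=0$.
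\end{proof}

\begin{proposition}\label{P1}
The series \eqref{core} equals $F_g-F_g|_{x=0}$, so that $Z^{(g)}=x\,dF_g/dx$, where
\begin{equation}\label{Fg}
F_g=\sum_{\text{\rm schemes of genus }g}\frac{s^{-e}}{|\mathrm{Aut}|}\prod_v\Big((-1)^{d(v)-1}+\delta_{j(v),1}X_{d(v)}\Big).
\end{equation}
\end{proposition}
\begin{proof}
Insert Lemma~\ref{L1} in \eqref{core} and use the cutting rule. We get a sum over one-face maps of genus $g$ with a non-empty set of black vertices.
These have degree $d\ge2$, winding number 1 and weight $X_d$. The other vertices have degree $d\ge3$ and weight $(-1)^{d-1}$.
Allowing the empty set adds the constant $F_g|_{x=0}$.
A bivalent vertex always has winding number 1, and erasing it does not affect the others.
Erasing all of them gives each edge the weight $1/(1-X_2)$.
\end{proof}

\subsection{Freeing the trivalent vertices}
For $d\ge3$ and $1\le j\le d-1$ put
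\begin{equation}\label{w}
w_{d,j}=s^{d-3}a^{j+1-d}\big((-1)^{d-1}+\delta_{j1}X_d\big).
\end{equation}
Then $w_{3,1}=w_{3,2}=1$. In a scheme, $\sum_v(d-3)=3k-e$ by Euler's formula, and $\sum_v(j+1-d)=2-2g$ by \eqref{tri}. Thus
\begin{equation}\label{FQ}
F_g=a^{2g-2}s^{3-6g}Q_g(w),\qquad Q_g(w)=\sum_{\text{schemes of genus }g}\frac1{|\mathrm{Aut}|}\prod_{v:\,d(v)\ge4}w_{d(v),j(v)} .
\end{equation}
Only the vertices of degree at least 4, which we call {\it special}, still feel the ordering. Their weights are small when $s$ is small.

\section{From trivalent schemes to the generating function \dots}\label{s3}
We now study $Q_g(w)$ for arbitrary complex weights, keeping $w_{3,j}=1$. Write
\[ \|w\|=\sup_{d\ge4,\ j}|w_{d,j}|^{1/(d-3)}. \]

\subsection{A convolution equation}\label{inteq}
Extend $f\in C[0,1]$ by zero, and let $f^{*d}$ be its convolution powers on $\mathbb R$. Consider
\begin{equation}\label{IE}
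f(t)=\sum_{d\ge3}\sum_{j=1}^{d-1}w_{d,j}\,f^{*(d-1)}(t+j-1),\qquad 0\le t\le1 .
\end{equation}
The terms of degree $d$ are bounded by $\|w\|^{d-3}\|f\|_\infty^{d-1}$.
For $\|w\|=0$ the function $f=1$ is a solution, and the linearisation $\phi\mapsto\phi-2\int_0^1\phi$ is invertible.
So for small $\|w\|$ there is a unique solution near 1, holomorphic in $w$. For this solution define
\begin{equation}\label{A}
A(w)=\frac12f^{*2}(1)-\sum_{d\ge3}\frac1d\sum_{j=1}^{d-1}w_{d,j}\,f^{*d}(j).
\end{equation}
Equation \eqref{IE} says that \eqref{A} is stationary in $f$. The first order is therefore obtained by setting $f=1$:
\begin{equation}\label{A1}
6A=1-\tfrac14(w_{4,1}+4w_{4,2}+w_{4,3})+O(\|w\|^2).
\end{equation}

\subsection{Trivalent maps with legs}
Take $L\ge1$ legs and $V$ trivalent vertices, with $h=L+3V$ even, and choose $\iota$ uniformly at random. Define
\[ p_h(\rho,r)=\E\big[r^{\#\rm closed}\,\mathbf 1(\text{the boundary permutation is }\rho)\big],\qquad
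\omega_r(h)=\frac{\Gamma(h+r)}{h!\,\Gamma(L+r)}, \]
with $0^0=1$. Call $\rho$ {\it admissible} if $L+V-h/2+\cy(\rho)$ is even.

Now cut the special vertices of a scheme. Let their degrees be $d_1,\dots,d_q$, and fix $\tau$ with these cycle lengths.
Put $m=\sum(d_i-3)$, so that $L=m+3q$, $V=2k-m-q$ and $h=6k-2m$. By the cutting rule,
\begin{equation}\label{cut}
Q_g=T_g+\sum_{q\ge1}\frac1{q!}\sum_{d_1,\dots,d_q\ge4}\frac{(h-1)!!}{3^VV!}
\sum_{\rho:\ \rho\tau\text{ a single cycle}}p_h(\rho,0)\prod_{i=1}^q\frac{w_{d_i,j_i}}{d_i}.
\end{equation}
Every $\rho$ in this sum is admissible, because $k$ is odd.
The same expression with $q=1$ and $d_1=3$ counts trivalent schemes with a marked vertex, and so equals $2kT_g$.

\begin{lemma}\label{L2}
{\rm(i)} For each $M\ge L$ there are rational functions $R_\rho(h)$, with common denominator $\prod_{0\le i\le CM}(h-i)^2$, such that
\[ \sum_{\rho\ \rm admissible}|p_h(\rho,0)-R_\rho(h)|\le(CM/h)^M\qquad\text{for }h>CM. \]
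{\rm(ii)} For each $\rho$ there is a Laurent series $\hat p(h,r)$ in $1/h$, with coefficients polynomial in $r$, such that as $h\to\infty$
\[ p_h(\rho,r)\simeq\omega_r(h)\,\hat p(h,r)\quad\text{for integers }r\ge L,\qquad
p_h(\rho,0)\simeq2\,\omega_0(h)\,\hat p(h,0). \]
The second expansion is taken along the $h$ for which $\rho$ is admissible.
\end{lemma}
\begin{proof}
{\it Pruning.} As long as some vertex has exactly one unmatched half-edge, pick one by a fixed rule and reveal its partner.
Let $n_i$ count the vertices with $i$ unmatched half-edges. At each step $2n_1+n_2$ decreases and $n_1+n_2$ does not increase.
So we stop after at most $2L$ steps. There remain $b\le L$ bivalent vertices and $V'$ trivalent ones,
with $h'=2b+3V'\ge h-4L$ half-edges, still uniformly matched.
Up to renaming and rotating the trivalent vertices, the possible histories do not depend on $h$.
Each has a probability rational in $h$, with denominator dividing $\prod_{i<2L}(h-2i-1)$.

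Fix a history, and write $\gamma,\iota$ for the permutations of the remaining half-edges.
Each bivalent vertex carries a tree containing a leg in exactly one of its two corners.
Let $S'$ be the set of the $b$ half-edges preceding these corners.
The closed faces are the cycles of $\pi=\iota\gamma$ that avoid $S'$, and $\rho$ is determined by the first-return map $\rho'$ of $\pi$ to $S'$.
For any $\pi\in\fS_{h'}$ let $\phi(\pi)=r^{\#\rm closed}\phi_0(\rho)$, where $|\phi_0|\le1$.
Expanding the law of $\iota$ in characters gives
\[ \E\,\phi(\iota\gamma)=\sum_{\lambda\vdash h'}I_\lambda,\qquad
I_\lambda=\frac{\chi_\lambda(\iota)}{h'!}\sum_\pi\phi(\pi)\chi_\lambda(\pi\gamma^{-1}). \]
Write $d_\lambda$ for the dimension of $\lambda$, and call $|\lambda|-\max(\lambda_1,\lambda'_1)$ its {\it level}.

\smallskip
{\it High levels.} We use three facts.
\begin{itemize}
\item[(a)] For $l=2,3$ and $\pi$ a product of $l$-cycles without fixed points,
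$|\chi_\mu(\pi)|\le C|\mu|^{1/2}d_\mu^{1/l}$ (Fomin and Lulov \cite{FL}; see \cite[Theorem 4.4]{Gam}).
\item[(b)] If $1\le i\le\text{level}(\mu)$, then $d_\mu\ge(\e|\mu|/i)^{ci}$. To see this, let $\mu_1\ge\mu_1'$.
Counting tableaux gives $d_\mu\ge\binom{\mu_1}i$ for $i\le\min(\mu_1,|\mu|-\mu_1)$, which suffices when $\mu_1>|\mu|/8$.
Otherwise all hooks are at most $|\mu|/4$, and $d_\mu\ge(4/\e)^{|\mu|}$.
\item[(c)] When an irreducible representation is restricted to a subgroup, the squares of the multiplicities sum to at most the index.
\end{itemize}
The function $\phi$ is invariant under conjugation by $\fS_b\times\fS_{3V'}$. Here the first factor permutes the bivalent half-edges outside $S'$,
and the second permutes the trivalent ones. Let $Y_\lambda$ be the average of $\gamma^{-1}$ under this conjugation, in the representation $\lambda$.
Cauchy--Schwarz and Plancherel give
\[ |I_\lambda|\le\|\phi\|_2\,|\chi_\lambda(\iota)|\,d_\lambda^{-1/2}\,\|Y_\lambda\|_{\rm HS}, \]
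where $\|\phi\|_2$ refers to the uniform probability on $\fS_{h'}$.

Restrict $\lambda$ to $\fS_{2b}\times\fS_{3V'}$. On a component $\nu\otimes\mu$, the operator $Y_\lambda$ is $Y'_\nu\otimes\chi_\mu(3^{V'})/d_\mu$,
where $Y'_\nu$ is the average of the matchings between two sets of size $b$.
The product of two independent such matchings acts on the first set as a uniform permutation, and on the second with the same cycle type.
Hence $\|Y'_\nu\|^2_{\rm HS}=\sum_{\xi\vdash b}c^\nu_{\xi\xi}$, a sum of Littlewood--Richardson coefficients, which is at most $4^b$ by (c). By (a) and (c),
\[ \|Y_\lambda\|_{\rm HS}^2\le Ch\,4^b\binom{h'}{2b}\max_\mu d_\mu^{-1/3}. \]
If $\lambda$ has level $i\ge4L$ and $h\ge12L$, then each $\mu$ has level at least $i/2$ and size at least $h/2$. By (a) and (b),
\begin{equation}\label{high}
|I_\lambda|\le\|\phi\|_2\,(Ch/L)^{2L}(\e h/i)^{-ci}.
\end{equation}
There are at most $C\e^{C\sqrt i}$ diagrams of level $i$, and $(\e h/i)^i$ increases with $i$.
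So for a large absolute constant $C_1$,
\begin{equation}\label{tail}
\sum_{\text{level}(\lambda)>C_1M}|I_\lambda|\le\|\phi\|_2\,(CM/h)^M\qquad(M\ge L,\ h>CM).
\end{equation}

\smallskip
{\it Low levels.} Let $\lambda=(h'-i,\mu)$, with $\mu\vdash i$ fixed and $h'>2i+1$.
Then $\chi_\lambda$ is a polynomial of weighted degree $i$ in the numbers of cycles of each length, independent of $h'$ \cite[I.7, Ex.~14]{Mac}.
So $\chi_\lambda(\iota)$ is a polynomial in $h$. Also, $\chi_\lambda(\pi\gamma^{-1})$ is a fixed linear combination, over $j\le i$ and $\pi_0\in\fS_j$,
of the numbers of injections $u$ from $\{1,\dots,j\}$ to the half-edges with $\pi\gamma^{-1}u=u\pi_0$.
Under renaming and rotation of the trivalent vertices, the injections fall into finitely many orbits, whose sizes are polynomials in $h$.

For given $u$ the condition prescribes $j$ values of $\pi$. These arrows form some cycles and $h'-j$ paths, single points included.
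Suppose that $o$ of the cycles avoid $S'$ and that $b'$ of the paths meet $S'$.
A compatible $\rho'$ fixes the arrangement of these $b'$ paths. Inserting the other paths one at a time gives
\begin{equation}\label{crp}
\sum_\pi r^{\#\rm closed}=r^o\prod_{l=b'}^{h'-j-1}(l+r).
\end{equation}
Since $b'\le L$, it follows that $I_\lambda/\omega_r(h)$ is a polynomial in $h$ and $r$ divided by $\prod_{l=1}^{4L+i}(h+r-l)$.

Passing to the transposed diagram $\lambda'$ multiplies each term by $\mathrm{sgn}(\iota\pi\gamma)$.
This turns \eqref{crp} into $\pm r^o\prod(l-r)$, so $I_{\lambda'}=0$ for an integer $r\ge L$ and large $h$.
For $r=0$ the sign is $(-1)^{b+V'-h'/2+\cy(\rho')}$. Pruning preserves the Euler characteristic modulo 2, so this sign is $+1$ exactly when $\rho$ is admissible.
In that case $I_{\lambda'}=I_\lambda$.

\smallskip
{\it Conclusion.} For (i), let $R_\rho$ be the sum of the terms of level at most $C_1M$ at $r=0$, averaged over histories.
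Apply \eqref{tail} with $\phi_0(\rho)$ equal to the sign of the error on admissible $\rho$, and to zero elsewhere.

For (ii), take $\phi_0$ to be the indicator of $\rho$, and expand $I_{(h'-i,\mu)}/\omega_r$ in $1/h$. The coefficients are polynomials in $r$.
For $0\le r\le1$ we have $\|\phi\|_2\le1$, so by \eqref{high} this function is $O(h^{2L+1-ci})$ when $i\ge 4L$.
The coefficients of the higher powers of $h$ therefore vanish identically in $r$.
Thus the sum of these series over $\mu$ converges formally, and its average over histories defines $\hat p$.
For a fixed integer $r\ge0$ we have $\|\phi\|_2^2\le(h+1)^{r^2}$. Both expansions now follow from \eqref{tail}, with $M$ arbitrarily large.
\end{proof}

\subsection{Exponentiation}
In this subsection and the next we fix $w$ with $\|w\|\le1$, and replace $w_{d,j}$ by $\zeta^{d-3}w_{d,j}$.

\begin{lemma}\label{L3}
Each Taylor coefficient in $\zeta$ of $(6A)^kQ_g/T_g$ stays bounded as $g\to\infty$.
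\end{lemma}
\begin{proof}
A Taylor coefficient involves finitely many terms of \eqref{cut}, so no uniformity is needed here. Fix $d_1,\dots,d_q$ and an integer $r\ge L$.

\smallskip
{\it A matrix integral.} Let $G$ be an $r\times r$ Hermitian matrix with Gaussian weight $\e^{-k\tr G^2/2}$.
Use Wick's theorem and $1/V!=\oint\e^{ky}(ky)^{-V}dy/(2\pi iy)$. With $\xi=3y/\tr G^3$, we get
\begin{equation}\label{wick}
\frac{(h-1)!!}{3^VV!}\sum_\rho p_h(\rho,r)\,\rho
=k^k\oint\frac{dy}{2\pi iy}\ \E\Big[\e^{ky}\xi^{-2k}\bigotimes_{i=1}^q\big(k\,\xi^{d_i-2}G^{\otimes d_i}\big)\Big].
\end{equation}
The integrals over $y$ and $G$ separate. The exponent is $k\mathcal S_0$, where
\[ \mathcal S_0=y-2\log\xi-\tfrac12\tr G^2 . \]
The $y$ integral is dominated by the saddle $y=2$.
The $G$ integral is dominated by $G=\pm\sqrt6\,P$, with $P$ a rank-one projector, and the two signs contribute equally.
Near the positive maximum write $G=uP+G'$, where $G'=\Pi G'\Pi$ and $\Pi=1-P$.
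By the joint law of the eigenvalues, the measure is
\[ \frac{k^{r-1/2}}{\sqrt{2\pi}\,\Gamma(r)}\,\e^{-ku^2/2}\,u^{2r-2}\exp\Big(-2\sum_{l\ge1}\frac{\tr G'^l}{l\,u^l}\Big)du \]
times the uniform law of $P$ and the normalised Gaussian law of $G'$.

The critical point $(y,u,G')=(2,\sqrt6,0)$ is non-degenerate. Laplace's method therefore expands \eqref{wick} as
$\mathcal N_k(6k)^r/\Gamma(r)$ times a sum of Feynman diagrams. The factor $\mathcal N_k$ depends neither on $r$ nor on the $d_i$. The rules are as follows.
\begin{itemize}
\item Each propagator of $y$, $u$ or $G'$ carries $1/k$.
\item Each special vertex carries $k$. So does each vertex coming from $\mathcal S_0$, and these have valence at least 3.
\item The vertices coming from the amplitude $y^{-1}(u^2/6)^{r-1}\exp(-2\sum\tr G'^l/lu^l)$ carry no power of $k$.
\item A closed index loop gives $r-1$. Each of the $L$ open index strands carries $P$ or $\Pi$.
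\end{itemize}
Expand $\Pi=1-P$ on the open strands, and call a strand {\it cut} if it then carries $P$. For $l$ cut strands,
\[ \E\,P^{\otimes l}=\frac{\Gamma(r)}{\Gamma(r+l)}\sum_{\pi\in\fS_l}\pi , \]
which reconnects them in all possible ways.

\smallskip
{\it Passing to $r=0$.} Take the coefficient of $\rho$ in \eqref{wick} and multiply it by $\Gamma(r+L)(6k)^{-r}/\mathcal N_k$.
On the right, each coefficient of the expansion in $1/k$ is a polynomial in $r$, since $l\le L$.
On the left the same is true by Lemma~\ref{L2}(ii) and Stirling's formula.
These polynomials agree for all integers $r\ge L$, hence at $r=0$. By Lemma~\ref{L2}(ii) again, for admissible $\rho$,
\[ \frac{(h-1)!!}{3^VV!}\,p_h(\rho,0)\simeq2\mathcal N_k\times(\text{sum of the diagrams that yield $\rho$, at }r=0), \]
where each reconnection now has the weight $1/\Gamma(l)$.

Next join the ends of the strands according to $\tau$, through the corners of the special vertices.
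This produces $l$ arcs between cuts, and possibly some circuits without a cut.
Diagrams with $l=0$ have weight zero, and they contain such a circuit.
For $l\ge1$, the permutation $\rho\tau$ is a single cycle if and only if there is no such circuit and the reconnection puts the arcs in a single cyclic order.
Each of the $(l-1)!$ cyclic orders has the weight $1/(l-1)!$. So the sum over $\rho$ in \eqref{cut} amounts to the following rule.
\begin{quote}\sl
Discard the diagram if it has an uncut circuit through a special vertex. Otherwise place the arcs at independent uniform points of a circle,
and average $\prod_iw_{d_i,j_i}$ over the resulting order of the corners.
\end{quote}
Since the points are independent, the weight of a diagram is the product of the weights of its connected components.

The term $T_g$ obeys the same rules. Indeed, $2kT_g$ corresponds to one special vertex of degree 3 and constant weight.
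For a constant weight, summing over cuts gives $-1$ to a circuit of $\Pi$'s, $1$ to a circuit of $P$'s and $0$ to a mixed circuit.
These are the values of the ordinary trace at $r=0$. The vertex is thus the insertion of $k\xi\tr G^3/3=ky$, which multiplies the $y$ integral by $2k$.
Hence $T_g\simeq2\mathcal N_k\times(\text{diagrams without special vertices})$.

By the exponential formula, $\log(Q_g/T_g)$ is given, coefficient by coefficient, by the connected diagrams that contain a special vertex.
These are $O(1)$, except for the trees without amplitude vertices, which are of order $k$.

\smallskip
{\it The trees.} In such a tree the $G'$ propagators form a ribbon forest whose leaves are special vertices.
At a leaf all the other legs carry $uP$ and are cut. Every branch therefore contains a cut.
So there are no index loops or uncut circuits, and distinct corners of a special vertex lie on distinct arcs.

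Now interpret $G=u+G'(t,t')$ as a bounded kernel on $[0,1]^2$, where $P$ is the kernel 1 and $G'$ has zero row and column integrals.
In the kernel $\Pi=\delta-1$, the first term identifies two points and the second leaves them independent.
The rule above thus gives exactly the tree diagrams of
\[ \mathcal S=\mathcal S_0+\sum_{d\ge4}\xi^{d-2}\mathcal V_d(G),\qquad
\mathcal V_d(G)=\frac1d\int_{[0,1]^d}w_{d,j(t)}\,G(t_1,t_2)\cdots G(t_d,t_1)\,dt . \]
Here $j(t)=\sum_i\{t_{i+1}-t_i\}$, with braces denoting fractional parts.
The sum of the trees is $k$ times the change, from $\zeta=0$, of the value of $\mathcal S$ at its unique formal critical point through $(2,\sqrt6,0)$.

In the variables $\xi$ and $K=\xi G$,
\[ \mathcal S=-2\log\xi-\xi^{-2}\Big(\tfrac12\tr K^2-\tfrac13\tr K^3-\sum_{d\ge4}\mathcal V_d(K)\Big). \]
The kernel $K(t,t')=f(\{t'-t\})$ has constant row and column integrals, so it has the required form.
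By \eqref{IE} it makes the bracket stationary, with value $A$. Stationarity in $\xi$ gives $\xi^2=A$.
At $\zeta=0$ this is the point $(2,\sqrt6,0)$. The critical value is $-\log A-1$, so the trees sum to $-k\log(6A)$.
Thus $\log(Q_g/T_g)+k\log(6A)$ has bounded Taylor coefficients, and so does its exponential.
\end{proof}

\subsection{Uniformity in the genus}\label{unif}
\begin{proposition}\label{P2}
There are $\delta>0$ and a function $B(w)=1+O(\|w\|)$, holomorphic for $\|w\|<\delta$, such that for all $g\ge1$ and $\|w\|<\delta$
\[ \big|(6A(w))^kQ_g(w)/T_g-B(w)\big|\le C\|w\|/k . \]
\end{proposition}
\begin{proof}
Put $\bar T_k=(6k-1)!!/\big(3k\,9^k(2k)!\big)$. Stirling's formula gives $\bar T_k/T_g=1+O(1/k)$. For $M\ge1$ let
\[ b_M(k)=[\zeta^M]\,(6A)^kQ_g/\bar T_k . \]
We have $|\log6A|\le C|\zeta|$ in a fixed disc. With \eqref{crude}, this gives
\begin{equation}\label{b1} |b_M(k)|\le C^{M+k}. \end{equation}
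For $i\le M$, the coefficient $[\zeta^i](6A)^k$ is a polynomial in $k$.
When $k\ge M$ it is at most $(Ck/M)^M$ in modulus, by Cauchy's bound on $|\zeta|=cM/k$.

At most $2^m$ sequences $(d_i)$ contribute to the order $\zeta^m$ of \eqref{cut}. If $m\le M$, they have $q\le M$ and $L\le4M$.
For $m=0$ we use the expression of $2kT_g$ given after \eqref{cut}. The factor
\[ \frac{(h-1)!!}{q!\,3^VV!\,\bar T_k}=\frac{3^{m+q+1}k}{q!}\ \frac{2k(2k-1)\cdots(2k-m-q+1)}{(6k-1)(6k-3)\cdots(6k-2m+1)} \]
is rational in $k$, and at most $(Ck/M)^{M+1}$ for $k\ge CM$.
Apply Lemma~\ref{L2}(i) with $4M$ in place of $M$. We obtain a rational function $R_M(k)$ and a constant $C_2\ge2$ with
\begin{equation}\label{b2}
|b_M(k)-R_M(k)|\le C^M(k/M)^{2M+1-4M}\le C^M/k\qquad\text{for odd }k>C_2M .
\end{equation}
The denominator of $R_M$ may be taken monic of degree $D\le C_2M$, with all roots in $|k|\le C_2M$.

By Lemma~\ref{L3}, $R_M$ is bounded at infinity, so its numerator also has degree at most $D$.
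Consider the first $D+1$ odd integers above $2C_2M$. They are at most $5C_2M$.
At these points the numerator is at most $C^M(6C_2M)^D$ in modulus, by \eqref{b1} and \eqref{b2}.
On the complex circle $|k|=2C_2M$, the moduli of the Lagrange interpolation polynomials for these points sum to at most
\[ \sum_{i=0}^D\frac{(7C_2M)^D}{2^D\,i!\,(D-i)!}=\frac{(7C_2M)^D}{D!}\le\e^{7C_2M}. \]
On that circle the denominator has modulus at least $(C_2M)^D$. Hence $|R_M|\le C^M$ there.

Outside the circle $R_M$ is holomorphic, also at infinity. The maximum principle and Schwarz's lemma, with \eqref{b2}, give
\[ |R_M(\infty)|\le C^M,\qquad |b_M(k)-R_M(\infty)|\le C^M/k \]
for odd $k\ge2C_2M$. By \eqref{b1} the last bound also holds for smaller $k$.
Set $B=1+\sum_{M\ge1}R_M(\infty)\zeta^M$, where $R_M(\infty)=\lim_kb_M(k)$ is a polynomial in the weights.
Summing over $M$ for $|\zeta|<1/(2C)$ proves the proposition, since any weights are obtained by taking $\zeta=\|w\|$.
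\end{proof}

\noindent{\bf Remark.} The proof of Lemma~\ref{L3} identifies $\log B$ with the connected diagrams of order $k^0$. So $B$, like $A$, can be computed to any order.

\subsection{The genus $g$ generating function}
Propositions \ref{P1} and \ref{P2} and equation \eqref{FQ} give our first result.

\begin{theorem}\label{T1}
There is an absolute constant $\delta>0$ with the following property. For every $g\ge1$ we have $Z^{(g)}=x\,dF_g/dx$,
and whenever the weights \eqref{w} satisfy $\|w\|<\delta$,
\begin{equation}\label{main1}
F_g=T_g\,\frac{(1+X_3)^{2g-2}}{(1-X_2)^{6g-3}}\ \frac{B(w)}{(6A(w))^{2g-1}}\ \Big(1+O\big(\|w\|/g\big)\Big).
\end{equation}
The function $A$ is given by \eqref{IE}--\eqref{A}, and $B=1+O(\|w\|)$. Both are holomorphic and independent of $g$. The implied constants are absolute.
\end{theorem}

Call the weights $\kappa_\ell\ge0$ {\it regular} if $X_2=1$ at some $\tx_c>0$ inside the disc of convergence of $W$.
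Near $\tx_c$ we then have $|X_d|\le C^d$, so $\|w\|\le C|s|$, with $C$ depending on $W$.
Thus \eqref{main1} holds in a complex neighbourhood of $\tx_c$ that does not depend on $g$.

\subsection{Examples and applications}
\subsubsection{Fixed genus}
In genus 1, \eqref{Fg} reads $F_1=\frac1{6s^3}-\frac1{4s^2}$. By \eqref{der}, $Z^{(1)}=zX_2(X_2+X_3)/s^5$, which is \cite[Theorem 1]{Z}.

For regular weights, let $x_c$ correspond to $\tx_c$ and put $\varsigma^2=4az\log(x_c/x)$.
Here and in the rest of this example and the next, $a$, $z$ and $X_d$ are evaluated at $\tx_c$. By \eqref{der},
\begin{equation}\label{loc} \varsigma=s+\frac{a+X_3+X_4}{2a^2}\,s^2+O(s^3). \end{equation}
Hence
\[ Z^{(g)}(x)\sim\big(3g-\tfrac32\big)\,T_g\,a^{2g-2}(4az)^{\frac32-3g}\,(1-x/x_c)^{\frac12-3g}, \]
with the exponent proposed in \cite{Z}. If all $\kappa_\ell=1$, then $a=z=2$. The constants for $g=1,2,3$ are $4^{-4}$, $105\cdot4^{-9}$ and $50050\cdot4^{-14}$.
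The first two agree with \cite{CH,Z}, and the third with the formula conjectured in \cite{CZ}.

\subsubsection{Topological recursion}
By \eqref{loc},
\[ F_1=\frac1{6\varsigma^3}+\frac{X_4-X_3^2}{4a^2\varsigma^2}+O(1/\varsigma). \]
The forms produced by topological recursion satisfy the linear loop equation \cite{BEO}: at a simple branch point, their polar part is odd under the exchange of the two sheets.
The form $Z^{(1)}dx/x=dF_1$ violates this unless $X_4=X_3^2$. So in general, and already for triplets, it is not the form $\omega_{1,1}$ of a topological recursion
with projection $1/x$. This is in contrast with permutations \cite{Hock}.

\section{\dots\ to the partitions of a given type}\label{s4}
Fix $\Lambda\ge2$, and consider types with part sizes in $[2,\Lambda]$. Put $\theta=g/n$ and $\beta_\ell=\alpha_\ell/n$.
Then $\beta$ lies in the compact simplex $\Delta=\{\beta_\ell\ge0,\ \sum\ell\beta_\ell=1\}$.

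\subsection{The saddle point}
By \eqref{der}, $[x^n]F_g=[\tx^n]\,z^{n-1}sF_g$. The monomial $\prod\kappa_\ell^{\alpha_\ell}$ fixes the power of $\tx$, so we may set $\tx=1$.
Then $z,s,a,X_d$ are affine functions of $\kappa=(\kappa_2,\dots,\kappa_\Lambda)$, the operator $\partial$ is $\sum\ell\kappa_\ell\,\partial/\partial\kappa_\ell$, and
\begin{equation}\label{lag}
C^{(g)}_{n,[\alpha]}=n\,\Big[\prod\kappa_\ell^{\alpha_\ell}\Big]\ z^{n-1}sF_g .
\end{equation}
In view of Theorem~\ref{T1}, define
\[ U=2\log\frac a{6A},\qquad H=\log z+\theta\,(U-6\log s). \]
The function $U$ is analytic near the compact set $\{\kappa\ge0,\ s=0\}$. Subscripts on $U$ and $H$ denote derivatives in $\kappa$. The saddle point equations are
\begin{equation}\label{sad}
\kappa_\ell H_\ell=\beta_\ell,\qquad H_\ell=\frac1z+(\ell-1)v+\theta U_\ell,\qquad v=\frac{6\theta}s .
\end{equation}

First regard $v$ as a free parameter. At $v=\theta=0$ the solution is $\kappa^0_\ell=\alpha_\ell/N_2$. There
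\[ s=0,\qquad X_d=N_d/N_2,\qquad z=z_0:=n/N_2,\qquad a=a_0:=(N_2+N_3)/N_2 . \]
The map $\kappa\mapsto\kappa/z$ has an analytic inverse, so $\kappa$ is analytic in $(\beta,v,\theta)$ for small $v$ and $\theta$.
Multiplying the first equation of \eqref{sad} by $\ell$ and summing gives
\begin{equation}\label{seq} s=z\big(2v(a-s)+\theta\,\partial U\big). \end{equation}
With $v=\hat v\sqrt\theta$, the remaining condition $vs=6\theta$ becomes $2a_0z_0\hat v^2=6+O(\sqrt\theta)$.
The implicit function theorem gives a solution of \eqref{sad}, analytic in $(\beta,\sqrt\theta)$ on $\Delta\times[0,\sqrt{\theta_0}]$ for some $\theta_0>0$.
It satisfies $H_\ell>0$, $\kappa_\ell=\beta_\ell/H_\ell$ and
\[ \hat s:=\frac s{\sqrt{12a_0z_0\theta}}=1+O(\sqrt\theta). \]

Let $\mathcal D$ be the determinant of the matrix $\delta_{\ell m}+\sqrt{\beta_\ell\beta_m}\,H_{\ell m}/(H_\ell H_m)$. It is analytic in $(\beta,\sqrt\theta)$.
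Put $\mathbf p_\ell=\sqrt{\beta_\ell}$ and $\mathbf q_\ell=(\ell-1)\sqrt{\beta_\ell}$.
At $\theta=0$ the matrix is $1-\mathbf p\mathbf p^T+\frac{z_0}{2a_0}\mathbf q\mathbf q^T$, and
\begin{equation}\label{pq}
1-|\mathbf p|^2=1/z_0,\qquad \mathbf q^T(1-\mathbf p\mathbf p^T)^{-1}\mathbf q=2a_0/z_0 .
\end{equation}
So it is positive definite if $\theta_0$ is small, and $\mathcal D=2/z_0$ at $\theta=0$. At the saddle point, for fixed $\beta$, define
\begin{equation}\label{PhiPsi}
\Phi=\frac2\theta\int_0^\theta\log\frac a{6A\,a_0\,\hat s^3}\ d\theta',\qquad
\e^\Psi=6AB\,\hat s^4\,\frac{a_0^2}{a^2}\,\frac{\sqrt{2z_0/\mathcal D}}z .
\end{equation}

\subsection{The general type}
\begin{theorem}\label{T2}
For every $\Lambda$ there is $\theta_0>0$ with the following property. As $n\to\infty$, uniformly over the types with part sizes in $[2,\Lambda]$ and over $1\le g\le\theta_0n$,
\begin{equation}\label{main2}
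C^{(g)}_{n,[\alpha]}=\frac{C^{(0)}_{n,[\alpha]}}{g!}\left(\frac{N_2^4}{12(N_2+N_3)}\right)^g\exp\big(g\Phi+\Psi+o(1)\big).
\end{equation}
The functions $\Phi$ and $\Psi$ of \eqref{PhiPsi} are analytic in $(\beta,\sqrt\theta)$, and
\begin{equation}\label{first}
g\Phi=\sqrt3\ \frac{N_2N_4-N_3^2}{N_2\,(N_2+N_3)^{3/2}}\ g^{3/2}+O(g^2/n),\qquad\Psi=O\big(\sqrt{g/n}\big).
\end{equation}
\end{theorem}
\begin{proof}
By compactness it suffices to treat a sequence along which $\beta$ and $\theta$ converge, and each of $g,\alpha_2,\dots,\alpha_\Lambda$ is constant or tends to infinity.
Evaluate \eqref{lag} on the torus $\kappa'_\ell=\kappa_\ell\e^{i\varphi_\ell}$ through the saddle point, omitting the $\ell$ with $\alpha_\ell=0$.
Primes denote values at $\kappa'$. Put $\eta_\ell=\sqrt{\alpha_\ell}\,\varphi_\ell$.

\smallskip
{\it Domination.} By \eqref{core}, $F_g(\kappa)-F_g(0)$ has non-negative coefficients.
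By \eqref{crude} and Theorem~\ref{T1}, $|F_g(0)|\le8^kT_g\le F_g(\kappa)$ if $\theta_0$ is small. Hence $|F_g(\kappa')|\le3F_g(\kappa)$.
Next, $|z'|^2\le z^2-2\sum\kappa_\ell(1-\cos\varphi_\ell)$ gives $|z'/z|^{n-1}\le\e^{-c|\eta|^2}$.
Finally $s\ge c/\sqrt n$ gives $|s'/s|\le1+C|\eta|$. Dominated convergence therefore applies in the variables $\eta$.

\smallskip
{\it The limit.} Fix $\eta$ and put $\epsilon_\ell=\kappa'_\ell-\kappa_\ell$. Then $\sqrt n\,\epsilon_\ell=i\sqrt{\beta_\ell}\,\eta_\ell/H_\ell+o(1)$.
The error in Theorem~\ref{T1} is $O(|s'|/g)=o(1)$. So the integrand, divided by its value at the saddle point, is equivalent to
\[ \prod_\ell\exp\alpha_\ell\big(\e^{i\varphi_\ell}-1-i\varphi_\ell\big)\ \times\ (s'/s)^4\exp n\Big(H(\kappa')-H(\kappa)-\sum H_\ell\epsilon_\ell\Big). \]
The $\ell$-th factor of the product has mean $\e^{-\alpha_\ell}\alpha_\ell^{\alpha_\ell}/\alpha_\ell!$ on its circle.
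If $\alpha_\ell\to\infty$, this factor, once normalised, tends to the standard Gaussian density in $\eta_\ell$.
If $\alpha_\ell$ is constant, the rest of the expression does not depend on $\eta_\ell$ in the limit. Thus
\begin{equation}\label{mid}
C^{(g)}_{n,[\alpha]}\sim n\,z^{n-1}\,T_g\,s^{4-6g}\,\e^{gU}\,\frac{6AB}{a^2}\ \prod_\ell\frac{(nH_\ell/\e)^{\alpha_\ell}}{\alpha_\ell!}\ J,
\end{equation}
where $J$ is the Gaussian average of the limit of the rest.

If $g\to\infty$, the terms of $nH$ beyond second order are $O(g^{-1/2})$, and $J=\mathcal D^{-1/2}$.
If $g$ is constant, then $s'/s\to1-iy$ with $y=z_0\,\mathbf q\cdot\eta/\sqrt{12a_0z_0g}$, and
\[ J=\E\big[\e^{(\mathbf p\cdot\eta)^2/2}(1-iy)^{4-6g}\e^{-6giy}\big]. \]
By \eqref{pq}, the tilted Gaussian has mass $\sqrt{z_0}$, and after normalisation it gives $y$ the variance $1/(6g)$.
Substitute $\omega=\sqrt{6g}\,(1-iy)$. Integration by parts gives $\int_{c-i\infty}^{c+i\infty}\omega^{-2l}\e^{\omega^2/2}d\omega=i\sqrt{2\pi}/(2l-1)!!$, so
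\[ J\sim\sqrt{2/\mathcal D}\ \ \frac{\e^{-3g}(6g)^{3g-2}}{(6g-5)!!}. \]
By Stirling's formula this expression also covers the case $g\to\infty$.

Insert it in \eqref{mid}, use \eqref{Tg}, and divide by
$C^{(0)}_{n,[\alpha]}\sim z_0^{N_2+1/2}(n/\e)^{\sum\alpha_\ell}/(N_2\prod\alpha_\ell!)$, which follows from \eqref{krew}.
We obtain \eqref{main2}, with $\Psi$ as in \eqref{PhiPsi} and
\[ \theta\Phi=\log\frac z{z_0}+\sum_\ell\beta_\ell\log(z_0H_\ell)+\theta\,\big(U-2\log a_0-6\log\hat s-3\big). \]
This vanishes at $\theta=0$. Since $H-\sum\beta_\ell\log\kappa_\ell$ is stationary, its derivative in $\theta$ is $U-2\log a_0-6\log\hat s$.
That is the definition \eqref{PhiPsi} of $\Phi$. Analyticity and the bound on $\Psi$ follow from \eqref{PhiPsi}.

\smallskip
{\it The first order.} We work modulo $O(\theta)$. Summing the first equation of \eqref{sad} over $\ell$ gives $1/z=1/z_0+v$.
Hence $\kappa_\ell=\kappa_\ell^0(1-\ell vz_0)$, with $vz_0=s/(2a)$. So a function of $\kappa$ changes by $-s/(2a)$ times its image under $\partial$.
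By \eqref{A1} and \eqref{w},
\[ U=2\log a+\frac{s}{2a^2}\,(X_4-1-4a-a^2)+O(s^2). \]
With $Y=X_3+X_4$, equation \eqref{der} gives $a\,\partial U=6Y-(X_4-1-4a-a^2)$ at $s=0$.
Equation \eqref{seq} reads $s^2=12\theta z\,(a-s+s\,\partial U/12)$, whence
\[ 2\log\hat s=\frac s{2a}\Big(-3-\frac{3Y}a+\frac{\partial U}6\Big). \]
Therefore
\[ U-2\log a_0-6\log\hat s=\frac s{2a}\Big(9+\frac{9Y}a-\frac32\,\partial U\Big)=\frac{3s}{4a^2}\,(X_4-X_3^2). \]
Averaging over $[0,\theta]$ multiplies this by $2/3$. Substituting $s=\sqrt{12a_0z_0\theta}$ and $X_d=N_d/N_2$ gives \eqref{first}.
\end{proof}

\subsection{Particular cases}
\subsubsection{The range of the fixed-genus asymptotics}
For $g=o(n^{1/2})$, equations \eqref{main2} and \eqref{first} form a closed formula.
For $g=o(n^{1/3})$ the exponential tends to 1, and the fixed-genus equivalent holds unchanged.
This range is optimal. If $g$ is of order $n^{1/3}$ and $|N_2N_4-N_3^2|$ is of order $n^2$, the exponential stays away from 1.
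The responsible quantity, $X_4-X_3^2$, is the one that obstructs topological recursion.

\subsubsection{$n=pm$, type $[p^m]$}
For fixed $p\ge2$ and $g=o(m^{1/2})$,
\[ C^{(g)}_{pm,[p^m]}\sim\frac1{(p-1)m+1}\binom{pm}m\ \frac1{g!}\left(\frac{(p-1)^3m^3}{6p}\right)^g
\exp\left(-\frac{(p-2)\,g^{3/2}}{\sqrt{6p(p-1)m}}\right). \]
The correction vanishes only for doublets.
At fixed $g$, this number is asymptotically $(2/p)^{2g}$ times the number of permutations of the same type and genus, computed in \cite{KK}.

\subsubsection{Summing over types}
Take regular weights, with possibly unbounded support of greatest common divisor 1. Regard $H$ as a function of $\tx$.
The equation $\partial H=1$ is \eqref{seq} with $v=6\theta/s$. For small $\theta$ it has a solution near $\tx_c$ with $s>0$, and $\partial^2H\to4a/z$ as $\theta\to0$.
The domination and the Gaussian limit above apply on the circle through this solution, with the single variable $\eta=\sqrt n\,\varphi$.
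So, for $g\to\infty$ and $g\le\theta_0n$ with $\theta_0=\theta_0(W)>0$,
\[ [x^n]Z^{(g)}(x)\sim\sqrt{\frac n{2\pi\,\partial^2H}}\ \ \frac{z^{n-1}}{\tx^{\,n}}\ \frac{T_g\,a^{2g-2}B}{s^{6g-4}(6A)^{2g-1}} . \]

\section{Conclusion and perspectives}
Near the critical point, the lists of primitive diagrams of large genus may be replaced by the single equation \eqref{IE} and the prefactor $B$.
The ordering constraint does not change the critical exponent. It does produce a correction of order $g^{3/2}/n^{1/2}$ in the exponent, which is absent for doublets.

The natural complete statement is that \eqref{main2} holds, with $\Phi$ and $\Psi$ continued analytically, whenever $g/n$ stays bounded away from its maximal value $N_2/(2n)$.
We have not proved this. Our interpolation argument works only in a disc around the trivalent model.
Going further seems to require showing that the rotation-invariant solution of the saddle point equation remains the dominant one.
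It would also be useful to have a numerical value of $\theta_0$, and to allow prescribed types with unbounded parts.

\end{document}
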